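\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Simple Proof of Hardness for the\\ Orthogonality Dimension of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
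\maketitle

\begin{abstract}
The orthogonality dimension $\od(H)$ of a hypergraph $H$ is the least $t$ such that its vertices can be mapped to nonzero vectors of $\R^t$ with an orthogonal pair in every hyperedge.
For $n$-vertex $k$-uniform hypergraphs with $k\ge 4$, Haviv (2019) showed that telling $\od(H)\le 2$ from $\od(H)\ge\log^\delta n$ is $\NP$-hard, and that telling it from $\od(H)\ge\Omega(\log n/\log\log n)$ is quasi-$\NP$-hard.
We give a short proof of both results from one rank bound and the Borsuk--Ulam theorem.
The second result was stated with an arbitrarily large leading constant, which the original reduction does not reach.
We prove this form too, by a separate elementary argument that gives the gap $2$ versus $\log^C n$ for every constant $C$.
\end{abstract}

\section{Introduction}

Let $H$ be a hypergraph. A map from its vertices to nonzero vectors of $\R^t$ is a $t$-dimensional {\em orthogonal representation} if in each hyperedge some two vertices receive orthogonal vectors. The least possible $t$ is the {\em orthogonality dimension} $\od(H)$.
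For graphs, these representations go back to Lov\'asz~\cite{Lov79}.
Replacing the colors of a proper coloring by standard basis vectors shows that $\od(H)\le\chi(H)$, where $\chi$ is the chromatic number.
The orthogonality dimension can be exponentially smaller than $\chi(H)$, so hardness of coloring carries over to it, in general, only with an exponential loss.
Haviv~\cite{Hav19} avoided this loss for hypergraphs of uniformity at least $4$, and his theorem is the subject of this paper.

\subsection{Hypergraph Coloring}

Guruswami, H{\aa}stad, and Sudan~\cite{GHS02} proved that coloring a $2$-colorable $4$-uniform hypergraph with any constant number of colors is $\NP$-hard. Dinur, Regev, and Smyth~\cite{DRS05} did the same for uniformity $3$.
For uniformity $4$, Saket~\cite{Sak14} obtained quasi-$\NP$-hardness with $\log^{\Omega(1)}n$ colors.
Bhangale~\cite{Bha18} then used Schrijver graphs~\cite{Sch78} to get $\NP$-hardness with $\log^{\Omega(1)}n$ colors and quasi-$\NP$-hardness with $\Omega(\log n/\log\log n)$ colors.
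These are the best bounds we know of for this case; see~\cite{BKR26} for a recent account.
Much larger gaps follow from low degree versions of the long code~\cite{BGHMRS15,DG15} when the uniformity is $8$ or the hypergraph is only $4$-colorable~\cite{GHHSV17,KS14,Var14}.

\subsection{Our Contribution}

We give a new proof of the following statement.

\begin{theorem}[{\cite[Theorem~1.2]{Hav19}}]\label{thm:main}
Fix $k\ge 4$, and let the input be an $n$-vertex $k$-uniform hypergraph $H$.
\begin{enumerate}
\item\label{itm:np} For some constant $\delta>0$, distinguishing $\od(H)\le 2$ from $\od(H)\ge\log^\delta n$ is $\NP$-hard.
\item\label{itm:quasi} If $\NP\nsubseteq\DTIME(n^{O(\log\log n)})$, then for every constant $c>0$, no polynomial time algorithm distinguishes $\od(H)\le 2$ from $\od(H)\ge c\cdot\frac{\log n}{\log\log n}$.
\end{enumerate}
\end{theorem}

The argument of~\cite{Hav19} analyzes Bhangale's reduction. It uses a symmetrization lemma for orthogonal representations, Ramsey numbers, a sparsity bound for low rank matrices~\cite{GRW17}, and the orthogonality dimension of Schrijver graphs~\cite{Hav18}.
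We replace the first three tools by a single observation on ranks, and the fourth by a direct application of the Borsuk--Ulam theorem.
This gives Item~\ref{itm:np}, and Item~\ref{itm:quasi} for some $c>0$, in Sections~\ref{sec:uniformity} and~\ref{sec:np}.

The reduction of~\cite{Hav19} gives no more than that, because its output is too large when $c$ is large (see Remark~\ref{rem:constant}).
Item~\ref{itm:quasi} for {\em every} $c$ therefore needs an additional argument, which has no counterpart in~\cite{Hav19}.
The one we give uses no topology and proves more.

\begin{theorem}\label{thm:polylog}
Fix $k\ge 4$ and $C>0$. If $\NP\nsubseteq\DTIME(n^{O(\log\log n)})$, then no polynomial time algorithm distinguishes $n$-vertex $k$-uniform hypergraphs with $\chi(H)\le 2$ from those with $\od(H)\ge\log^C n$.
\end{theorem}

The case $C=1$ implies Item~\ref{itm:quasi} for every $c$. As $\chi\ge\od$, the theorem also shows that coloring $2$-colorable $4$-uniform hypergraphs with any polylogarithmic number of colors is hard under the same assumption.
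Apart from the Borsuk--Ulam theorem, we rely only on the PCP results that are also the starting point of~\cite{Hav19}.

\subsection{Overview of Proofs}

\paragraph{Merging tuples.}
To refute a representation we must find a hyperedge whose vectors are pairwise non-orthogonal.
Given many tuples of pairwise non-orthogonal vectors in $\R^t$, record for every two of them the product of all inner products in their union.
This matrix has a nonzero diagonal and rank polynomial in $t$, so it has a nonzero entry off the diagonal. Thus two of the tuples can be merged.
The same matrix underlies the tensor construction of~\cite{Hav19}. Working with it directly removes the need to modify the representation.

\paragraph{$\NP$-hardness.}
Each Label Cover variable is replaced by the Boolean functions on its labels that change value at most $t$ times.
The Borsuk--Ulam theorem finds two such functions that have non-orthogonal vectors and agree on at most $2t$ labels.
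These labels form a short list for the variable, and merging shows that the lists are consistent.

\paragraph{Polylogarithmic gaps.}
To reduce the size, we use instead polynomials of low degree over $\F_2$.
We compare two random quadruples of vertices, whose definitions differ in one bit. One of them is always a hyperedge.
The other consists of two conditionally independent, identically distributed pairs, which can often be merged.
Fourier analysis shows that in a no instance the two quadruples behave almost alike, which is a contradiction.

\subsection{Outline}

Section~\ref{sec:prelim} describes the Label Cover instances and the hypergraphs built from them.
Section~\ref{sec:uniformity} contains the rank bound and the passage to uniformity $k$.
Section~\ref{sec:np} proves Item~\ref{itm:np} of Theorem~\ref{thm:main}, and Section~\ref{sec:polylog} proves Theorem~\ref{thm:polylog} and hence Item~\ref{itm:quasi}.

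\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and representing vectors are normalized to unit length.
Our intermediate hypergraphs have hyperedges of size at most $4$. The notation $\od(H)>t$ means that $H$ has no $t$-dimensional orthogonal representation.

\subsection{Label Cover}

\begin{definition}
A {\em Label Cover} instance $\calL$ consists of a bipartite graph $(U,V,E)$ without isolated vertices, a distribution on $E$, a finite nonempty label set $\Omega_v$ for every vertex $v$, and a map $\phi_{x\to z}:\Omega_x\to\Omega_z$ for every edge $(x,z)$ with $x\in U$.
Its {\em value} is the maximum, over all labelings $\rho$, of the probability that a random edge satisfies $\phi_{x\to z}(\rho(x))=\rho(z)$.
\end{definition}

\begin{theorem}[\cite{MR10}]\label{thm:MR}
There is a constant $c_0$ such that for every $\eps=\eps(n)\le 1/2$ with $\eps^{-c_0}\le\log n$, a $3$-SAT instance of size $n$ can be mapped in polynomial time to a Label Cover instance with label sets of size at most $2^{\eps^{-c_0}}$, whose value is $1$ in the yes case and at most $\eps$ in the no case.
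\end{theorem}

We also use a variant of the standard clause--variable game.
By the PCP theorem~\cite{ALMSS98,AS98}, for some $\delta_0>0$ it is $\NP$-hard to tell satisfiable formulas, with three distinct variables per clause, from {\em no instances}, in which every assignment violates at least a $\delta_0$ fraction of the clauses.
Given such a formula and an integer $\ell$, define an instance $\calL_\ell$ as follows.
A random edge $(x,z)$ consists of a tuple $x=(x_1,\dots,x_\ell)$ of independent uniform clauses and a tuple $z=(z_1,\dots,z_\ell)$, where each $z_i$ is chosen independently and uniformly from four options: the clause $x_i$ and its three variables.
A label lists a satisfying assignment for each clause in the tuple and a bit for each variable in it, with no consistency required between positions.
Thus $\Omega_x\subseteq\F_2^{3\ell}$, and $\phi_{x\to z}$ just deletes coordinates, so it is defined on all of $\F_2^{3\ell}$.
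Satisfiable formulas give value $1$.

\begin{lemma}\label{lem:game}
For a no instance, any choice of strings $\rho(x)\in\F_2^{3\ell}$, not necessarily in $\Omega_x$, and labels $\rho(z)\in\Omega_z$ satisfies a random edge of $\calL_\ell$ with probability at most $2^{-\Omega(\ell)}$.
\end{lemma}

\begin{proof}
For $\ell=1$, the labels of the variables form an assignment, and each clause that it violates has an unsatisfied edge among its four. So the probability is at most $1-\delta_0/4$.
Now apply the parallel repetition theorem~\cite{Raz98}: if a two-prover one-round game with answer sets of size at most $8$ has value at most $1-\delta$, then its $\ell$-fold repetition has value at most $2^{-\Omega_\delta(\ell)}$.
\end{proof}

\subsection{From Label Cover to Hypergraphs}\label{sec:template}

Both reductions use the following construction, which follows~\cite{DRS05,Bha18}.
Take an instance $\calL$ and, for each $x\in U$, a family $\calF_x$ of functions $\Omega_x\to\F_2$.
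The vertices of $H$ are the pairs $(x,f)$ with $f\in\calF_x$.
Write $\{f=f'\}$ for the set of labels on which $f$ and $f'$ agree.
The set $\{(x,f),(x,f'),(y,g),(y,g')\}$, with repetitions allowed, is a hyperedge if $x$ and $y$ have a common neighbor $z$ such that
\begin{equation}\label{eq:edge}
\phi_{x\to z}(\{f=f'\})\cap\phi_{y\to z}(\{g=g'\})=\emptyset .
\end{equation}
The construction takes time polynomial in the size of $\calL$, its label sets, and the families.

\begin{proposition}[Completeness]\label{prop:complete}
If some labeling $\rho$ satisfies every edge of $\calL$, then $\chi(H)\le 2$.
\end{proposition}

\begin{proof}
Color $(x,f)$ by $f(\rho(x))$. A monochromatic hyperedge would put $\rho(z)$ in both sets in~\eqref{eq:edge}.
\end{proof}

\section{The Uniformity Reduction}\label{sec:uniformity}

\subsection{Merging Lemma}

For a tuple $X=(v_1,\dots,v_r)$ of unit vectors put $\Pi(X)=\prod_{a<b}\langle v_a,v_b\rangle$. This is nonzero exactly when no two of the vectors are orthogonal. We write $XY$ for the concatenation of tuples.

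\begin{lemma}\label{lem:merge}
Consider $r$-tuples of unit vectors in $\R^t$.
\begin{enumerate}
\item Among any $t^{r^2}+1$ tuples $X_i$ with $\Pi(X_i)\ne0$, there are $i\ne j$ with $\Pi(X_iX_j)\ne 0$.
\item If $X,Y$ are independent random tuples with the same finitely supported distribution, then
$\Ex\Pi(XY)^2\ge t^{-r^2}\big(\Ex\Pi(X)^4\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For tuples $X_1,X_2,\dots$ consider the symmetric matrix
\[Q_{ij}=\Pi(X_iX_j)=\Pi(X_i)\,\Pi(X_j)\prod_{a,b\in[r]}\langle X_i[a],X_j[b]\rangle .\]
It is an entrywise product of a matrix of rank at most one and $r^2$ matrices of rank at most $t$, so its rank is at most $t^{r^2}$. Its diagonal entries are $\Pi(X_i)^4$.
In the first item $Q$ therefore cannot be diagonal.
In the second, let $X_i$ have probability $\pi_i$ and put $B_{ij}=\sqrt{\pi_i\pi_j}\,Q_{ij}$. Cauchy--Schwarz on the nonzero eigenvalues gives $(\operatorname{tr}B)^2\le t^{r^2}\operatorname{tr}(B^2)$, which is the assertion.
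\end{proof}

\subsection{The Reduction}

As in~\cite{GHS02,Hav19}, we raise the uniformity by taking disjoint copies.

\begin{lemma}\label{lem:uniform}
Fix $k\ge4$. Given $t\ge 2$ and an $N$-vertex hypergraph $H$ with hyperedges of size at most $4$, one can construct in time polynomial in $N$ and $t$ a $k$-uniform hypergraph $H'$ on $N\cdot t^{O(1)}$ vertices such that $\chi(H)\le 2$ implies $\chi(H')\le 2$, and $\od(H)>t$ implies $\od(H')>t$.
\end{lemma}

\begin{proof}
Let $r_i=4\cdot 2^i$, $m_0=1$, $m_{i+1}=m_i(t^{r_i^2}+1)$, and $j=\lceil\log k\rceil$.
Take $m_j$ disjoint copies of $H$, and let the hyperedges of $H'$ be all $k$-sets that contain a hyperedge of some copy.
A $2$-coloring of $H$, repeated on every copy, is proper for $H'$.

Suppose that $\od(H)>t$, and assign unit vectors in $\R^t$ to the vertices of $H'$.
Each copy has a hyperedge with no orthogonal pair. Write its vectors as a $4$-tuple, with repetitions if necessary.
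Any $m_i$ of these tuples include $2^i$ whose concatenation has $\Pi\ne 0$. This follows by induction on $i$: split $m_{i+1}$ tuples into groups of size $m_i$ and apply Lemma~\ref{lem:merge} to the resulting $r_i$-tuples.
For $i=j$ we get at least $k$ vertices with no orthogonal pair, which include a hyperedge of a copy. Some $k$ of them form a hyperedge of $H'$, so the assignment is not a representation.
\end{proof}

\section{\texorpdfstring{$\NP$}{NP}-Hardness}\label{sec:np}

\subsection{Functions with Few Changes}

Let $\calF(R,t)$ consist of the functions $f:[R]\to\F_2$ such that $f(\alpha)\ne f(\alpha+1)$ for at most $t$ values of $\alpha$. There are at most $2R^t$ of them.
The Borsuk--Ulam theorem~\cite{Bor33} states that every continuous map $G:S^t\to\R^t$ has a point with $G(P)=G(-P)$.
The idea of applying it to a weighted sum of the representing vectors is from~\cite{Hav18}.

\begin{lemma}\label{lem:borsuk}
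For any unit vectors $u_f\in\R^t$ indexed by $\calF(R,t)$, there are $f,f'$ with $\langle u_f,u_{f'}\rangle\ne0$ that agree on at most $2t$ points.
\end{lemma}

\begin{proof}
After changing signs, all the $u_f$ lie in one open halfspace through the origin.
View $S^t$ as the set of real polynomials of degree at most $t$ with a unit coefficient vector.
Let $O_f$ be the open set of those $P$ for which $(-1)^{f(\alpha)}P(\alpha)>0$ for all but at most $t$ points $\alpha\in[R]$.
These sets cover $S^t$: since $P$ has at most $t$ roots, we may let $f(\alpha)$ record the sign of $P$ just to the right of $\alpha$.
Take a partition of unity $(\mu_f)$ subordinate to the cover, and put $G(P)=\sum_f\mu_f(P)u_f$. This vector is never zero.
At a point with $G(P)=G(-P)$ we have $\langle G(P),G(-P)\rangle>0$, so $\langle u_f,u_{f'}\rangle\neq0$ for some $f,f'$ with $P\in O_f$ and $-P\in O_{f'}$.
These two functions differ outside their at most $2t$ exceptional points.
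\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Item~\ref{itm:np}}

\paragraph{The reduction.}
Order each label set, and build $H$ as in Section~\ref{sec:template} with $\calF_x=\calF(|\Omega_x|,t)$.

\begin{proposition}[Soundness]\label{prop:sound1}
If $\od(H)\le t$, then the value of $\calL$ is at least $1/(4t^6)$.
\end{proposition}

\begin{proof}
For each $x$, Lemma~\ref{lem:borsuk} gives vertices $(x,f_x),(x,f'_x)$ with non-orthogonal vectors such that $S_x=\{f_x=f'_x\}$ has size at most $2t$.
This set is nonempty, since otherwise the two vertices alone would form a hyperedge.
For each $z$, take a maximal collection of neighbors $x$ whose sets $\phi_{x\to z}(S_x)$ are pairwise disjoint, and let $S_z$ be the union of these sets.
The pairs chosen for any two members of the collection form a hyperedge. By Lemma~\ref{lem:merge} the collection thus has at most $t^4$ members, and $|S_z|\le 2t^5$.
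By maximality, $S_z$ meets $\phi_{x\to z}(S_x)$ for every neighbor $x$.
Independent uniform labels from the sets $S_x$ and $S_z$ then satisfy each edge with probability at least $1/(4t^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~\ref{itm:np}]
For a $3$-SAT instance of size $n$, let $t$ be the largest integer with $t(5t^6)^{c_0}\le\log n$, so that $t=\log^{\Omega(1)}n$.
Apply Theorem~\ref{thm:MR} with $\eps=1/(5t^6)$. Then $|\calF_x|\le 2n$ for every $x$.
Building $H$ and applying Lemma~\ref{lem:uniform} gives, in polynomial time, a $k$-uniform hypergraph on $N=n^{O(1)}$ vertices.
By Propositions~\ref{prop:complete} and~\ref{prop:sound1}, it is $2$-colorable in the yes case, and in the no case its orthogonality dimension exceeds $t\ge\log^\delta N$, for a suitable constant $\delta>0$.
\end{proof}

\begin{remark}\label{rem:constant}
\upshape
The same reduction, applied to $\calL_\ell$ with $t=\lceil\log n\rceil$ and $\ell=O(\log t)$, has size $N=n^{O(\log\log n)}$. This proves Item~\ref{itm:quasi} for some $c>0$.
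To obtain every $c$, the proof in~\cite{Hav19} takes $t=c'\log n$ with $c'$ large. However, the constant hidden in the exponent of $N$ then grows linearly with $c'$.
Other parameters do not help. With label sets of size at most $R$, a random labeling shows that the value is at least $1/R$, so the soundness analysis requires $R>4t^6$.
Each Schrijver graph used there then has at least $(R/2t)^{t-1}\ge t^{5(t-1)}$ vertices, which forces $t\le(\frac15+o(1))\frac{\log N}{\log\log N}$.
\end{remark}

\section{Polylogarithmic Gaps}\label{sec:polylog}

Throughout this section $w$ is a sufficiently large integer, and
\[t=2^{w^3},\qquad W=2^{2w},\qquad K=62w^2,\qquad d=K+8w^2 .\]
We use the low degree long code of~\cite{BGHMRS15,DG15}, with a test modeled on H{\aa}stad's test for set splitting~\cite{Has01}.
Such tests involve negatively correlated queries, which Saket~\cite{Sak14} handled by reverse hypercontractivity. Here a finite difference takes its place.

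\subsection{Low Degree Polynomials}

Let $\calP_j$ be the space of functions $\F_2^m\to\F_2$ of degree at most $j$. A {\em conjunction} is a product of literals, that is, of coordinates and their complements. It {\em isolates} $\beta$ in a set $T$ if $\beta$ is the only point of $T$ where it equals $1$. The following fact is standard.

\begin{lemma}\label{lem:isolate}
In every nonempty $T\subseteq\F_2^m$, some point is isolated by a conjunction of at most $\log|T|$ literals.
Hence the evaluations at any $2^j$ or fewer distinct points are linearly independent on $\calP_j$, and a uniform element of $\calP_j$ takes independent uniform values at these points.
\end{lemma}

\begin{proof}
While $|T|>1$, split $T$ by a coordinate that is not constant on it and keep the smaller part.
It follows that the sum of the evaluations over a nonempty set of size at most $2^j$ is nonzero on $\calP_j$.
\end{proof}

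Let $h:\F_2^m\to\F_2^{4w}$ have independent uniform coordinates from $\calP_{2w}$.
The indicators $e_i=\one_{h=i}$, for $i\in\F_2^{4w}$, have disjoint supports, sum to $1$, and have degree at most $8w^2$.
Let $\gamma:\calP_d\to\F_2$ be linear. Call an index $i$ {\em live} if $\gamma(e_ia)\ne0$ for some $a\in\calP_K$, and let $\nu(\gamma,h)$ be the number of live indices.
Call $\gamma$ {\em sparse} if there is a set $T\subseteq\F_2^m$ with $|T|\le W$ such that
\begin{equation}\label{eq:sparse}
\gamma(a)=\sum_{\beta\in T}a(\beta)\qquad\text{for all }a\in\calP_{K-4w}.
\end{equation}
The next lemma plays the role that Reed--Muller testing plays in~\cite{BGHMRS15,DG15}.

\begin{lemma}\label{lem:live}
If $\gamma$ is not sparse, then $\Ex_h(1-\theta)^{\nu(\gamma,h)}\le(1-\theta/2)^W$ for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
For an affine map $\lambda$ on $\F_2^m$ with at most $K$ output bits, call a value $v$ {\em odd} if $\gamma(\one_{\lambda=v})=1$. Choose $\lambda$ with the largest number of odd values.

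We first show that this number exceeds $W$. Suppose that it does not.
As $\binom W2<2^{4w}$, a random linear map to $\F_2^{4w}$ is injective on the odd values with positive probability. Composing with such a map preserves their number, so we may assume that $\lambda$ has $4w$ output bits.
Append to $\lambda$ any set $I$ of at most $K-4w$ coordinates. The number of odd values $(v,\sigma)$ above a given $v$ is odd exactly when $v$ is odd. By maximality, it is $1$ for odd $v$ and $0$ otherwise.
For odd $v$, the resulting strings $\sigma\in\F_2^I$ are compatible under shrinking $I$, so they are the restrictions of a single point $\beta^v$.
Hence $\gamma(a)=\sum_{v\text{ odd}}a(\beta^v)$ for every conjunction $a$ of at most $K-4w$ literals. These span $\calP_{K-4w}$, so $\gamma$ is sparse, a contradiction.

Now fix $W$ odd values of $\lambda$. Sample $h$ as $h_0+\psi\circ\lambda$, where $h_0$ is distributed as $h$, and $\psi$ is an independent uniform polynomial map of degree at most $2w$ with $4w$ output bits.
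Condition on $h_0$. For each odd $v$ there is an index $i_v$ with $\gamma(\one_{h_0=i_v}\one_{\lambda=v})=1$.
The product here equals $e_{i_v+\psi(v)}\one_{\lambda=v}$, so $i_v+\psi(v)$ is live.
By Lemma~\ref{lem:isolate}, these $W$ indices are independent and uniform in $\F_2^{4w}$. Each differs from all its predecessors with conditional probability at least $1/2$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polylog}}

\paragraph{The reduction.}
Choose $\ell=O(w^3)$ so that the bound in Lemma~\ref{lem:game} is at most $t^{-27}$.
Build $H$ from $\calL_\ell$ as in Section~\ref{sec:template}, letting $\calF_x$ be the space of restrictions to $\Omega_x$ of the polynomials of degree at most $d$ on $\F_2^{3\ell}$.

\begin{proposition}[Soundness]\label{prop:sound2}
For a no instance, $\od(H)>t$.
\end{proposition}

\begin{proof}
Suppose that $(u_{x,f})$ is a $t$-dimensional orthogonal representation. For $\theta\in[0,1]$, consider the following experiment.
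\begin{enumerate}
\item Draw an edge $(x,z)$. Draw $y$ as an independent copy of $x$ conditioned on $z$.
From now on $\calP_j$ refers to the coordinates of $z$. Through $\phi_{x\to z}$ and $\phi_{y\to z}$, each element of $\calP_d$ defines an element of $\calF_x$ and one of $\calF_y$.
\item Draw $h$ as above. For each index $i$, independently draw a uniform $s_i\in\calP_K$ and two bits $b_i,b'_i$, each equal to $0$ with probability $\theta$. Put
\[s=\sum_ie_is_i,\qquad b=\sum_ib_ie_i,\qquad b'=\sum_ib'_ie_i .\]
\item For $\tau\in\{0,1\}$ put $p=1+bs$ and $q_\tau=1+b'(s+\tau)$. These lie in $\calP_d$, because $bs=\sum_ib_ie_is_i$ and likewise for $b's$.
\item Draw uniform $f\in\calF_x$ and $g\in\calF_y$. Put $X=(u_{x,f},u_{x,f+p})$ and $Y_\tau=(u_{y,g},u_{y,g+q_\tau})$.
\end{enumerate}
Let $A_\tau=\Ex\Pi(XY_\tau)^2$.
The functions $p$ and $q_1$ have no common zero, so for $\tau=1$ the four vertices form a hyperedge. Therefore $A_1=0$.

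Given linear functionals $M_x$ on $\calF_x$ and $M'_y$ on $\calF_y$ for all $x,y\in U$, let $\calE$ be the event that
\begin{equation}\label{eq:event}
M'_y(b')=1\quad\text{and}\quad b_iM_x(e_ia)=b'_iM'_y(e_ia)\ \text{ for all $i$ and all }a\in\calP_K .
\end{equation}
Let $\eps$ be the maximum of $\Pr[\calE]$ over all such choices of functionals. We prove three claims.

\begin{claim}\label{clm:positive}
For some $\theta\in[2^{-w},2^{-w/2-1}]$ we have $A_0\ge t^{-12}/256$.
\end{claim}

\begin{claim}\label{clm:fourier}
For every $\theta$ we have $|A_0-A_1|\le 2t^{12}\eps$.
\end{claim}

\begin{claim}\label{clm:decode}
For every $\theta\in[2^{-w},2^{-w/2-1}]$ we have $\eps\le 2t^{-26}$.
\end{claim}

Together they give $t^{-12}/256\le 4t^{-14}$, which is false for $t>32$.
In their proofs we use the Fourier coefficients $\widehat F(M)=\Ex_fF(f)(-1)^{M(f)}$, indexed by the linear functionals $M$ on $\calF_x$, and the identity
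\begin{equation}\label{eq:fourier}
\Ex_fF(f)F'(f+p)=\sum_M\widehat F(M)\widehat{F'}(M)(-1)^{M(p)} .
\end{equation}

\begin{proof}[Proof of Claim~\ref{clm:positive}]
Let $\Phi(\theta)=\Ex\Pi(X)^2\ge0$. The matrices $Z_x(f)=u_{x,f}u_{x,f}^T$ have trace $1$ and Frobenius norm $1$. Applying~\eqref{eq:fourier} to their entries gives
\[\Phi(\theta)=\Ex\sum_M\|\widehat{Z_x}(M)\|^2(-1)^{M(p)} .\]
The weights $\|\widehat{Z_x}(M)\|^2$ sum to $1$. The weight of $M=0$ is at least $1/t$, because $\widehat{Z_x}(0)$ has trace $1$.
The average of $(-1)^{b_iM(e_is_i)}$ over $b_i,s_i$ is $\theta$ if $i$ is live for $M$, and $1$ otherwise.
So the average of $(-1)^{M(p)}$ is $(-1)^{M(1)}\theta^{\nu(M,h)}$. Also, $\nu(M,h)=0$ implies $M(1)=\sum_iM(e_i)=0$.
Hence $\Phi$ is a polynomial in $\theta$, the absolute values of its coefficients sum to at most $1$, and $\Phi(0)\ge1/t$.

Put $r=w^3+1$ and $\eta=2^{-w}$. An $r$th finite difference annihilates all terms of degree below $r$, so
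\[\Big|\sum_{j=0}^r(-1)^j\binom rj\Phi(j\eta)\Big|\le 2^r(r\eta)^r\le 2^{-r}=\frac1{2t}.\]
It follows that some $\theta=j\eta$ with $1\le j\le r$ has $\Phi(\theta)\ge 2^{-r}/(2t)=1/(4t^2)$. This $\theta$ lies in the required interval.
Conditioned on $z,h,s$, the pairs $X$ and $Y_0$ are independent and identically distributed. Lemma~\ref{lem:merge} and Jensen's inequality now give $A_0\ge t^{-4}\Phi(\theta)^4\ge t^{-12}/256$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:fourier}]
Expand the twelve inner products in $\Pi(XY_\tau)^2$ in coordinates. This gives $t^{12}$ terms, each a product of four functions bounded by $1$, one for each vertex.
By~\eqref{eq:fourier}, the average of one term over $f,g$ is
\[\sum_{M,M'}c_x(M)\,c'_y(M')\,(-1)^{M(p)+M'(q_\tau)} .\]
Here $c_x$ depends only on $x$ and $c'_y$ only on $y$, and both have $\ell_1$-norm at most $1$ by Cauchy--Schwarz and Parseval.
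The exponent equals
\[M(1)+M'(1)+\tau M'(b')+\sum_i\big(b_iM(e_is_i)+b'_iM'(e_is_i)\big).\]
So the average of the sign over the $s_i$ is independent of $\tau$ unless $M,M'$ satisfy~\eqref{eq:event}, in which case it changes by $2$.
Choose all $M_x$ and $M'_y$ independently, from distributions that dominate $|c_x|$ and $|c'_y|$ pointwise.
The term contributes to $|A_0-A_1|$ at most twice the expectation of $\Pr[\calE]$, hence at most $2\eps$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:decode}]
Fix the functionals. For a triple $(x,y,z)$, let $\gamma,\gamma'$ be the functionals that $M_x,M'_y$ induce on $\calP_d$. When they are sparse, fix sets $T,T'$ as in~\eqref{eq:sparse}, depending only on $(x,z)$ and $(y,z)$ respectively.
Call the triple {\em good} if both are sparse, $T\cap T'\ne\emptyset$, and $|T\setminus T'|<52w^2$.

We first show that $\calE$ has probability at most $t^{-26}$ conditioned on any triple that is not good.
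Suppose that $\gamma$ is not sparse. Given $h$ and the bits $b'_i$, at most one value of $b_i$ is consistent with~\eqref{eq:event} for each live index $i$.
By Lemma~\ref{lem:live}, the probability is at most $(1-\theta/2)^W\le\exp(-2^{w-1})\le t^{-26}$. The same holds if $\gamma'$ is not sparse.

Suppose next that both are sparse and that $\calE$ occurs. Summing~\eqref{eq:event} over $i$ gives $\gamma(ba)=\gamma'(b'a)$ for all $a\in\calP_{2w+1}$.
By~\eqref{eq:sparse} and Lemma~\ref{lem:isolate}, $T\cap\{b=1\}=T'\cap\{b'=1\}$, and this set is nonempty because $\gamma'(b')=1$.
Thus $T\cap T'\neq\emptyset$ and $b$ vanishes on $T\setminus T'$. If the triple is not good, $b$ must then vanish at $52w^2$ fixed points.
The values of $h$ at these points are independent and uniform. Exposing the points one at a time, $b$ vanishes at each with conditional probability at most $\theta+52w^22^{-4w}\le2^{-w/2}$. The total probability is at most $2^{-26w^3}=t^{-26}$.

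It remains to show that good triples have probability at most $t^{-26}$.
For a good triple, use Lemma~\ref{lem:isolate} to isolate a point $\beta$ in $T\cap T'$, and add one literal to exclude each point of $T\setminus T'$.
This gives a conjunction $J$ of at most $54w^2$ literals that isolates $\beta$ in $T$. By~\eqref{eq:sparse},
\[M_x(Ja)=a(\beta)\qquad\text{for all }a\in\calP_3 .\]
If $a$ indicates that some given clause of $z$ is violated, then $Ja$ is zero on $\Omega_x$, so $a(\beta)=0$. Hence $\beta\in\Omega_z$.
Letting $a$ range over the coordinates of $z$ shows that $\phi_{x\to z}$ maps the string
\[\rho_J(x)=\big(M_x(J\alpha_1),\dots,M_x(J\alpha_{3\ell})\big)\in\F_2^{3\ell}\]
to $\beta$, where $\alpha_1,\dots,\alpha_{3\ell}$ are the coordinate functions of $x$.

Now label at random. Each $x$ guesses a uniform conjunction $J$ of at most $54w^2$ literals in its own coordinates and takes the string $\rho_J(x)$.
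Each $z$ draws $y$ as in the experiment and takes a uniform point of $T'\cap\Omega_z$, or an arbitrary label if this set is empty or undefined.
Given that $(x,y,z)$ is good, the edge $(x,z)$ is satisfied with probability at least
\[(6\ell+1)^{-54w^2}\,W^{-1}=2^{-O(w^2\log w)}\ge 1/t .\]
By Lemma~\ref{lem:game} and the choice of $\ell$, good triples have probability at most $t\cdot t^{-27}$.
\end{proof}

This establishes the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
For a formula of size $n$, let $w$ be the least integer with $t=2^{w^3}\ge\log^{2C}n$. Then $\ell=O(w^3)=O(\log\log n)$, and for large $n$,
\[\dim\calF_x\le(3\ell+1)^d=2^{O(w^2\log w)}\le\log n ,\]
so $|\calF_x|\le n$.
Building $H$ and applying Lemma~\ref{lem:uniform} takes time $n^{O(\log\log n)}$ and gives a $k$-uniform hypergraph on $N=n^{O(\log\log n)}$ vertices.
By Propositions~\ref{prop:complete} and~\ref{prop:sound2}, it is $2$-colorable for a satisfiable formula, and for a no instance its orthogonality dimension exceeds $t\ge\log^CN$.
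A polynomial time algorithm for this gap would therefore place $\NP$ in $\DTIME(n^{O(\log\log n)})$.
\end{proof}

For every fixed $c$ we have $c\log N/\log\log N\le\log N$ once $N$ is large. The case $C=1$ thus gives Item~\ref{itm:quasi} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
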